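# Valid and Collapsible Joint Models for Marginal and Heterogeneous Treatment Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

A joint model for an outcome and its baseline covariates can carry the marginal treatment effect as a parameter and describe heterogeneity through the dependence structure. Whether such a model can be trusted in a confirmatory trial depends on an open question: does the test of the marginal effect remain valid when the dependence structure is wrong?

We first show that the use of copulas is forced. For continuous outcomes, equality of copulas is the only definition of "no heterogeneity" that is collapsible, invariant to the outcome scale, and compatible with all marginal distributions. For discrete outcomes, no such definition exists. We then answer the validity question for regular parametric copula models with any number of covariates and dependence parameters. A valid model exists if and only if the link is probit or log-gamma, the latter including proportional hazards. No model is valid for proportional odds, and none remains valid under censoring.

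With one covariate and one dependence parameter per arm, exactly two constructions are valid for every choice of transformation functions: the Gaussian copula with the probit link, and Kibble's bivariate gamma copula with the log-gamma link. Both also preserve the direction of the effect under arbitrary misspecification. Finally, we give a necessary and sufficient condition, free of smoothness assumptions, for an arbitrary joint likelihood to recover a marginal contrast.

**Keywords:** noncollapsibility, covariate adjustment, model misspecification, copula, transformation model, randomized trial.

## 1. Introduction

The primary analysis of a randomized trial asks whether the outcome distribution differs between the arms. An unadjusted comparison answers this without assumptions on baseline covariates. Adjustment can make the answer more precise, and regulators accept it if its validity needs about as few assumptions as the unadjusted comparison (FDA 2023). Investigators also want to know which covariates are *prognostic* and which are *predictive*. These aims are hard to combine for odds ratios and hazard ratios, because regression on covariates changes the effect being estimated (Greenland et al. 1999).

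One strategy starts from the unadjusted estimating equation and adds a term that has mean zero by randomization (Zhang et al. 2008; Lu and Tsiatis 2008). This protects validity but gives no joint model in which heterogeneity can be studied. Some likelihoods enjoy the same protection, notably linear regression (Lin 2013) and generalized linear models with canonical link (Rosenblum and van der Laan 2010). For conditional mean models, Gourieroux et al. (1984) characterized the robust likelihoods as linear exponential families.

A second strategy builds the marginal effect into a joint model. Dandl and Hothorn (2026) join a marginal transformation model to the covariates by a Gaussian copula. Wüthrich and Hothorn (2026) let the copula depend on the arm and interpret this dependence as heterogeneity. They leave robustness under misspecification open. Wüthrich, Baillie and Dandl (2026) have since obtained an exact randomization test, which concerns the sharp null hypothesis and not the marginal one. The closest general result known to us is due to Prokhorov and Schmidt (2009): radially symmetric copulas give consistent estimates of means when the true distribution is also radially symmetric.

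This paper determines (i) which definitions of heterogeneity are collapsible, (ii) which copula models test the marginal effect validly under *arbitrary* dependence, and (iii) which joint likelihoods of any kind recover a marginal contrast. The main result is the answer to (ii), given in Theorems 2 and 3. It shows that the Gaussian copula is valid with the probit link and with no other link, and that for most links a change of copula cannot help.

Section 2 gives an explicit trial in which adjustment creates a treatment effect. Section 3 states the results and applies them to the usual outcome types. Section 4 discusses their scope. The proofs are in the Appendix.

## 2. Motivating example

Consider a trial with equal allocation, one covariate and an uncensored survival time. We fit marginal proportional hazards with a Gaussian copula. Write $x$ for the covariate on the standard normal scale and $z$ for the log cumulative hazard of the outcome. Put $\zeta(z)=\Phi^{-1}\{1-\exp(-e^z)\}$. If the model has density $p_\rho(x,z)$, the score for the treatment effect of a treated patient is

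$$
-\partial_z\log p_\rho=\frac{(\zeta-\rho x)\,\zeta'}{1-\rho^2}-\frac{\zeta''}{\zeta'} .
$$

The mean of the product $x\zeta'(z)$ is determined neither by the margins nor by the latent correlation $\rho$.

The functions $1,\zeta,\zeta'$ are linearly independent. We can therefore choose continuous, compactly supported $m(x)$ and $n(z)$ with

$$
\int m=\int n=\int n\zeta=0,\qquad \int xm=\int n\zeta'=1 .
$$

For $\rho\ne0$ and small $\varepsilon>0$, let the treated arm have density $p_\rho+\varepsilon mn$ and the control arm $p_\rho-\varepsilon mn$. The arms have the same covariate distribution, the same survival curve and the same latent correlation. Both marginal models are correct, and the pooled data follow the fitted model exactly.

All nuisance scores have mean zero at the original parameter values. For parameters shared by the arms the two perturbations cancel, and the correlation scores involve no product other than $x\zeta$. The treatment score, however, has mean

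$$
-\frac{\varepsilon\rho}{2(1-\rho^2)}\ne0 .
$$

Under the usual conditions for maximum likelihood (White 1982), the adjusted score test thus rejects with probability tending to one, although the survival curves coincide.

## 3. Methods

### 3.1. Joint transformation models

Treatment $W\in\{0,1\}$ is assigned with probabilities $\pi_0,\pi_1>0$, independently of the covariates $X$. A *trial* is a pair $P=(P_0,P_1)$ of laws for $(X,Y)$ with the same covariate distribution. We write $E_w$ for expectation and $F_w$ for the outcome distribution in arm $w$. A *null trial* has $F_0=F_1$, with no restriction on the dependence in either arm.

The marginal transformation model is

$$
F_w(y)=G\{h(y)-\tau w\},
$$

where $h$ is increasing and the link $G$ has density $g$. Put $\varphi=-g'/g$. A *copula model* adds a covariate transformation $k$ with values in $\mathbb R^J$. In arm $w$, the latent pair $(x,z)=(k(X),\,h(Y)-\tau w)$ has density

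$$
p_{\theta_w}(x,z)=f(x)\,g(z)\,c_{\theta_w}(x,z),\qquad \theta_w\in\Theta\subset\mathbb R^d, \tag{1}
$$

with fixed margins $f$ and $g$. Dependence among the covariates is absorbed into $k$. Prognostic effects are described by $\theta_0$, and predictive effects by $\theta_1-\theta_0$.

In the model of Wüthrich and Hothorn (2026), $k$ transforms and then whitens the covariates. The pair $(x,\Phi^{-1}\{G(z)\})$ is normal, and $\theta_w$ is its vector of cross-correlations.

### 3.2. Collapsible definitions of heterogeneity

A joint model must say what it means for two arms with different outcome margins to have the same dependence on the covariates. We ask which answers are coherent.

Let $\mathcal F$ be either all positive distributions on a finite set with at least two points, or all continuous, strictly increasing distribution functions on $\mathbb R$. A *table* is a law of $(X,Y)$ such that $X$ takes finitely many values, the outcome margin is in $\mathcal F$, and each $P(X=x\mid Y)$ is bounded away from zero. A *definition of homogeneity* is an equivalence relation on tables under which equivalent tables share their covariate distribution. We consider three properties.

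- **(H1) Variation independence.** Each class contains exactly one table with any given outcome margin in $\mathcal F$.
- **(H2) Collapsibility.** Equivalent tables remain equivalent when covariate values are merged or relabeled.
- **(H3) Scale invariance**, for real outcomes. Equivalent tables remain equivalent when the same increasing bijection of $\mathbb R$ is applied to both outcomes.

**Theorem 1.** *Uniqueness of the copula.*

*For a finite outcome space, no definition of homogeneity satisfies (H1) and (H2). For real outcomes, exactly one satisfies (H1)–(H3). Two tables, with outcome margins $F$ and $F'$, are equivalent if and only if the law of $(X,F(Y))$ under the first equals the law of $(X,F'(Y))$ under the second.*

For binary outcomes, the theorem extends a familiar tension: equal risk differences violate (H1), and equal odds ratios violate (H2) (see Richardson et al. 2017). The connection between collapsibility and affine maps of distributions, which starts our proof, also appears in Farewell et al. (2026). For continuous outcomes, the theorem shows that copula models are the ones to examine.

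### 3.3. Classification of valid copula models

Under misspecification, maximum likelihood estimates converge to solutions of the expected likelihood equations (White 1982). This suggests the following requirement.

**Definition.** Model (1) is *valid* if the following holds in every null trial. Whenever a parameter value with $\tau=0$ has integrable scores and solves the expected likelihood equations for $h,k,\theta_0,\theta_1$, it also solves the equation for $\tau$.

Validity says that the score test is centered under the marginal null hypothesis. Its variance can then be estimated by the sandwich formula. The unadjusted model is valid for every link, even if $h$ is misspecified.

Two constructions turn out to share this property.

**Gaussian model.** Here $G=\Phi$, and $(x,z)$ is normal with standard normal $x$ and cross-correlation vector $\theta$. The number of covariates is arbitrary.

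**Kibble model.** Here $J=1$, the shape $\alpha>0$ is fixed, and the dependence parameter is $\rho\in[0,1)$. Let $N$ be negative binomial with

$$
P(N=j)=\frac{\Gamma(\alpha+j)}{j!\,\Gamma(\alpha)}(1-\rho)^\alpha\rho^j .
$$

Given $N$, let $e^x$ and $e^z$ be independent gamma variables with shape $\alpha+N$ and scale $1-\rho$. Both margins are then gamma with shape $\alpha$ and scale one, and their correlation is $\rho$ (Kibble 1941). For $\alpha=1$ we have $G(z)=1-\exp(-e^z)$, so the marginal model is proportional hazards, and the dependence is that of Downton (1970).

We call a link *log-gamma* if it is the law of an affine function of the logarithm of a gamma variable.

**Theorem 2.** *Two valid models.*

*Suppose the families for $h$ and $k$ are closed under adding constants. Then the Gaussian and Kibble models are valid. Moreover, in every trial, every solution of the full set of expected likelihood equations satisfies*

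$$
\tau=E_1h(Y)-E_0h(Y)\quad\text{(Gaussian)},\qquad
\tau=\log\frac{E_1e^{h(Y)}}{E_0e^{h(Y)}}\quad\text{(Kibble)}.
$$

*In particular, $\tau=0$ if $F_0=F_1$, and $\tau>0$ if $F_1\neq F_0$ is stochastically larger than $F_0$.*

These conclusions require neither the copula nor the marginal models to be correct. Adjustment still brings a gain in precision. Take one covariate, $n$ patients, and a correct regular model with $\tau=0$ and arm-specific correlations $\rho_0,\rho_1$. In both constructions, $\hat\tau$ has asymptotic variance

$$
\frac{1-(\pi_0\rho_1+\pi_1\rho_0)^2}{n\,\pi_0\pi_1\,E\varphi^2}. \tag{2}
$$

The unadjusted variance is obtained by replacing the numerator by one.

For the converse we use the following regularity conditions.

- **(C1)** The densities $f$ and $g$ are smooth and positive, $g$ is log-concave, and $\varphi\in L^2(g)$.
- **(C2)** The set $\Theta$ is convex, has nonempty interior and contains $0$. The function $c_\theta(x,z)$ is positive and smooth in $(\theta,x,z)$, with $c_0=1$. As a map into $L^2(fg)$, $\theta\mapsto c_\theta$ is injective, continuous, and differentiable at $0$ with injective derivative $e\mapsto\dot c_e$. For some $e$, the function $\int\dot c_e(\cdot,z)\varphi(z)g(z)\,dz$ is not zero.
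- **(C3)** The transformations $h$ and $k$ range over smooth finite-dimensional families of diffeomorphisms onto $\mathbb R$ and $\mathbb R^J$. The family for $h$ is closed under adding constants. The model is differentiable in quadratic mean at interior $\theta_0,\theta_1$, and the marginal models for $h$ and $k$ have nonsingular information.

The last requirement in (C2) says that the covariates can carry information about the outcome score. Both constructions above satisfy (C1) and (C2).

**Theorem 3.** *There are no others.*

*Assume (C1)–(C3), and fix any allocation $\pi_0,\pi_1$.*

*(a) If the model is valid, then $G$ is normal or log-gamma. This holds for all $d$ and $J$ and for any choice of the families for $h$ and $k$.*

*(b) If the model is valid, then it ceases to be valid when all outcomes are right-censored at a fixed time and the censored likelihood is used. This holds for every such time inside the outcome range.*

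*(c) Let $d=J=1$, and let $h$ and $k$ be known up to additive constants. If the model is valid, then it is a Gaussian or Kibble model, up to affine changes of $x$ and $z$ and a relabeling of $\theta$.*

By Theorem 2 and part (c), the two constructions are exactly the one-parameter copula families that are valid for every choice of transformation families closed under adding constants.

The proof shows that validity makes the treatment score, after removal of nuisance scores, a function of the outcome plus a function of the covariates. Comparing arms with different dependence then produces a finite-dimensional space of functions that is preserved by two differential operators. This space determines the link, and a recursion for moments determines the copula.

### 3.4. Joint models beyond parametric copulas

One might hope to avoid these restrictions with a nonparametric model. The next result covers every joint likelihood and every outcome type.

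Let $X$ and $Y$ take values in standard Borel spaces. A *model* $\mathcal M$ is now any set of trials. Put

$$
D(P\|Q)=\sum_w\pi_w\,\mathrm{KL}(P_w\|Q_w),\qquad D(P\|\mathcal M)=\inf_{Q\in\mathcal M}D(P\|Q).
$$

Minimizing $D(P\|Q)$ over $Q\in\mathcal M$ is maximum likelihood at the population level. Call $\mathcal M$ *closed* if $D(P\|\mathcal M)=0$ implies $P\in\mathcal M$.

The target is $\Psi(P)=E_0\psi_0(Y)+E_1\psi_1(Y)$ for bounded functions $\psi_0,\psi_1$. For $\xi\in\mathbb R$, define the tilted trial $Q^\xi$ by

$$
\frac{dQ_w^\xi}{dQ_w}=\frac{e^{\xi\psi_w(y)/\pi_w}}{M_w(x)}\cdot\frac{M_0(x)^{\pi_0}M_1(x)^{\pi_1}}{Z(\xi)},\qquad
M_w(x)=E_{Q_w}\big[e^{\xi\psi_w(Y)/\pi_w}\mid X=x\big], \tag{3}
$$

where $Z(\xi)$ is the normalizing constant. The two tilted arms again share their covariate distribution.

**Theorem 4.** *Characterization of robust likelihoods.*

*For a closed model $\mathcal M$, the following are equivalent.*

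*(i) For every trial $P$ with $D(P\|\mathcal M)<\infty$, and every sequence $Q_n\in\mathcal M$ with $D(P\|Q_n)\to D(P\|\mathcal M)$, we have $\Psi(Q_n)\to\Psi(P)$.*

*(ii) $Q^\xi\in\mathcal M$ for all $Q\in\mathcal M$ and all $\xi$.*

The path (3) is a universal least favorable submodel in the sense of van der Laan and Gruber (2016), and the sufficiency of (ii) is the principle behind targeted maximum likelihood. The contribution here is necessity, without any differentiable structure on $\mathcal M$.

**Corollary.** *Take a binary covariate, and let $\mathcal M$ consist of all trials with continuous outcome margins and the same copula in both arms. Then (i) fails for the risk difference $P_1(Y>0)-P_0(Y>0)$.*

Thus the definition of homogeneity singled out by Theorem 1 cannot be imposed on a likelihood without a loss of robustness, even if the copula and the margins are otherwise unrestricted.

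### 3.5. Specific model applications

#### Continuous outcomes

With an uncensored outcome and continuous covariates, the model of Wüthrich and Hothorn (2026) is valid if and only if the link is probit. Sufficiency is Theorem 2, and it allows Bernstein transformations.

For necessity, put $\zeta=\Phi^{-1}\circ G$. Apart from terms in $x$ alone or $z$ alone, $\log c_\theta$ and its $\theta$-derivatives are $\zeta(z)$ times linear functions of $x$. Step 2 of Appendix C then requires $\zeta'$ to be affine in $\zeta$. An increasing bijection of $\mathbb R$ with this property is affine. For the logistic link, Theorem 3(a) shows that no other copula satisfying our conditions restores validity.

Formula (2) also corrects Lemmas 3 and 4 of that paper, whose derivation lets the covariate variance depend on the arm. At $\tau=0$ and with equal allocation, a purely predictive covariate reduces the variance by at most one quarter, whereas those lemmas allow one half.

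#### Ordinal and binary outcomes

By Theorem 1, these outcomes admit no collapsible, variation independent definition of a purely prognostic covariate.

For a binary outcome and one continuous covariate, the Gaussian copula is also invalid, whatever the link. The conditional model in each arm is a probit regression with index $\eta=\beta_0+\beta_1x$. Apply Lemma 1 of Appendix C with $\theta_0=\theta_1$ and $\beta_1\ne0$, and compare the scores at $y=1$ and $y=0$. Validity would make

$$
(A+Bx)\,\frac{\Phi'(\eta)}{\Phi(\eta)\{1-\Phi(\eta)\}}
$$

constant in $x$ for some $(A,B)\neq(0,0)$. But this function is unbounded.

#### Survival outcomes

For uncensored times, the Kibble model with $\alpha=1$ repairs the failure in Section 2. It provides a valid likelihood test of the marginal hazard ratio, adjusted for one covariate or a prespecified prognostic score, with a separate dependence parameter in each arm. Theorem 3(b) shows that neither this model nor any other satisfying (C1)–(C3) is valid both with and without administrative censoring.

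## 4. Discussion

The results explain why the Gaussian copula works well with Cohen's $d$ and why this does not carry over to other effect measures. Collapsibility forces the copula definition of heterogeneity. Validity then leaves only the normal and gamma constructions.

For confirmatory use with a logistic link or with censoring, the marginal effect should therefore be tested by another method, such as augmentation. The copula can still serve to describe heterogeneity. Another option is to give up collapsibility. Models with free margins and an odds ratio specification of dependence satisfy Theorem 4(ii), in line with the robustness found by Fitzmaurice and Laird (1993).

The results have limits. They concern population likelihoods, so conclusions about estimators need the usual consistency conditions. Theorem 2 protects the null hypothesis and the sign of the effect, but it does not guarantee the size of the effect when $h$ is estimated flexibly. Theorem 3 shows that bias occurs, but not how large it is in typical trials. Condition (C2) excludes copulas with tail dependence. Finally, while the link is classified in every dimension, uniqueness of the copula is proved only in the setting of Theorem 3(c).

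## Appendix A. Proof of Theorem 1

Assume (H1) and (H2), and fix $F,F'\in\mathcal F$. We identify a table with margin $F$ with its conditional probabilities $(\eta_x)$, where $\eta_x(y)=P(X=x\mid Y=y)$. Let $\mathcal O_F$ be the set of $\eta\in L^\infty(F)$ with $\eta$ and $1-\eta$ both bounded below by a positive constant.

By (H1), each binary table $(\eta,1-\eta)$ has a unique equivalent table $(L\eta,1-L\eta)$ with margin $F'$. The map $L=L_{F,F'}$ is a bijection from $\mathcal O_F$ to $\mathcal O_{F'}$ with inverse $L_{F',F}$, and it preserves integrals.

By (H2), a general table $(\eta_x)$ is equivalent to $(L\eta_x)$, as one sees by merging all values other than $x$. Merging two values of a three-valued table gives

$$
L(\eta+\eta')=L\eta+L\eta'\qquad\text{whenever }\eta,\ \eta',\ \eta+\eta'\in\mathcal O_F .
$$

For bounded $\eta$ with positive essential infimum, put $L\eta=nL(\eta/n)$ with $n$ large. By additivity this does not depend on $n$. Taking differences extends $L$ to an additive map on $L^\infty(F)$. The table $(\frac12,\frac12)$ gives $L1=1$. If $\eta\ge0$, then $L\eta+1/n=L(\eta+1/n)\ge0$ for every $n$, so $L\eta\geq0$. The same holds for the inverse.

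Hence $L$ is a linear order isomorphism that preserves integrals. Indicators are characterized by $\min(\eta,1-\eta)=0$. So $L$ maps indicators onto indicators and preserves inclusion and probability.

On a finite outcome space, $L$ therefore maps single points to single points, and $F'$ is a rearrangement of $F$. This is false if $F$ is uniform and $F'$ is not, which proves the first assertion.

For real outcomes, $L$ preserves the $L^2$ norm of simple functions. Thus

$$
M_{F,F'}\,\eta=\{L_{F,F'}(\eta\circ F)\}\circ F'^{-1}
$$

extends to a unitary operator on $L^2(0,1)$. Transitivity gives $M_{F',F''}M_{F,F'}=M_{F,F''}$. By (H3), $M_{F,F'}$ depends only on $F'\circ F^{-1}$. We obtain a representation of the group of increasing homeomorphisms of $(0,1)$ by linear isometries of $L^2(0,1)$.

This group, regarded as an abstract group, has no nontrivial representation by linear isometries on a separable reflexive Banach space (Rosendal and Solecki 2007, Section 2.2, building on Megrelishvili 2001). Hence every $M_{F,F'}$ is the identity. The table with margin $F'$ that is equivalent to a given table is therefore the one with the same copula. Conversely, equality of copulas satisfies (H1)–(H3). ∎

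## Appendix B. Proof of Theorem 2

**Gaussian model.** Let $\Sigma_w$ be the latent covariance matrix in arm $w$, and let

$$
m_w=\big(Ek(X),\ E_wh(Y)-\tau w\big).
$$

The equations for the constants in $k$ and $h$ read $\sum_w\pi_w\Sigma_w^{-1}m_w=0$. The equation for $\tau$ says that the last coordinate of $\Sigma_1^{-1}m_1$ vanishes.

In a null trial at $\tau=0$ we have $m_0=m_1$. Positive definiteness gives $m_0=m_1=0$, so the model is valid.

At a solution of all equations, the last coordinate of $\Sigma_w^{-1}m_w$ vanishes in both arms. Since the covariate block of $\Sigma_w$ is the identity, this gives $\Sigma_w^{-1}m_w=(Ek(X),0)$. Hence $Ek(X)=0$ and $m_0=m_1=0$, which is the stated formula.

**Kibble model.** Put $\bar N=E(N\mid x,z)$. Differentiating the mixture gives

$$
\partial_z\log p_\rho=\alpha+\bar N-\frac{e^z}{1-\rho},\qquad
\partial_\rho\log p_\rho=\frac{\alpha}{1-\rho}+\frac{(1+\rho)\bar N}{\rho(1-\rho)}-\frac{e^x+e^z}{(1-\rho)^2}.
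$$

Write $s=e^x-\alpha$ and $t=e^z-\alpha$. Eliminating $\bar N$ yields

$$
-\partial_z\log p_\rho+\frac{\rho(1-\rho)}{1+\rho}\,\partial_\rho\log p_\rho=\frac{t-\rho s}{1-\rho^2}. \tag{4}
$$

The same identity holds with $x$ and $z$ exchanged.

The second term on the left has mean zero in arm $w$ if the equation for $\rho_w$ holds. It also vanishes at the boundary $\rho_w=0$. The equations for $\tau$ and the two constants therefore coincide with the Gaussian equations, with $m_w=(Es,E_wt)$ and correlation $\rho_w$. The preceding argument gives validity, and at a full solution it gives $e^{-\tau w}E_we^{h(Y)}=\alpha$ for both arms.

The statement about signs holds because $h$ is strictly increasing. ∎

## Appendix C. Proof of Theorem 3

Fix $h$, $k$ and $\tau=0$, and work in latent coordinates. Call a function *additive* if it is a function of $x$ plus a function of $z$, and write $A\equiv B$ if $A-B$ is additive. Put $K_\theta=\log c_\theta$.

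We use two standard consequences of differentiability in quadratic mean. The score of a statistic is the conditional expectation of the full score (van der Vaart 1998, Section 25.5.2). An expectation $E\eta$ may be differentiated under the integral if $E\eta^2$ is locally bounded (Ibragimov and Has'minskii 1981, Lemma I.7.2).

The first lemma is a version of the known form of influence functions under randomization (Zhang et al. 2008).

**Lemma 1.** *Let the model be valid and let $\theta_0,\theta_1$ be interior. There is a linear combination of nuisance scores whose difference from the $\tau$-score, denoted $S_w$ in arm $w$, has the following properties: $S_0$ and $S_1$ are additive, and $\pi_0S_0+\pi_1S_1$ is constant. This also holds if only a fixed function of $Y$ is observed.*

*Proof.* Consider pairs $(r_0,r_1)$ of continuous, compactly supported functions with integral zero, equal $x$-margins and equal $z$-margins. For small $\varepsilon$, the densities $p_{\theta_w}+\varepsilon r_w$ form a null trial. Each expected score in this trial is $\varepsilon$ times a linear functional of $(r_0,r_1)$.

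By validity, the functional for $\tau$ vanishes on the common kernel of the finitely many others. It is therefore a linear combination of them. This gives $S_w$ with $\sum_w\pi_w\int r_wS_w=0$ for all pairs.

Taking $r_0=0$ and $r_1=m(x)n(z)$ with $\int m=\int n=0$ shows that $S_1$ is additive, and similarly for $S_0$. Taking $r_0=r_1$ shows that $\pi_0S_0+\pi_1S_1$ is constant. ∎

### Step 1. The additive components

Changing the parameters of $k$ and $h$ moves the latent coordinates along a vector field $V=(v(x),u(z))$. These fields form a finite-dimensional space $\mathcal V$ that contains $(0,1)$. Write

$$
\delta v=\frac{\operatorname{div}(fv)}{f},\qquad \delta u=\frac{(gu)'}{g},\qquad VK=v\cdot\nabla_xK+u\,\partial_zK .
$$

The score of $V$ is $\delta v+\delta u+VK_\theta$. Its conditional means given $x$ and given $z$ are $\delta v$ and $\delta u$. Moreover, $gu$ is the derivative of the outcome distribution function, so $gu=\int_{-\infty}^zg\,\delta u$, and $gu$ vanishes at both ends of the line. By (C3), $(\delta v,\delta u)$ determines $V$.

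The $\tau$-score is minus the score of $(0,w)$. The $\theta$-scores have both conditional means zero. For suitable $v,u,\kappa_w$, Lemma 1 thus gives

$$
S_w=-\delta v-\delta(u+w)-(v,u+w)K_{\theta_w}-\kappa_w\cdot\nabla_\theta K_{\theta_w}. \tag{5}
$$

Let $T_\theta a=E_\theta\{a(z)\mid x\}$, acting on centered square-integrable functions. By (C2), this operator is Hilbert–Schmidt and continuous in $\theta$. Also $T_{\varepsilon e}/\varepsilon\to\dot T_e$ in norm, where $\dot T_e$ has kernel $\dot c_e$. We have $\|T_\theta\|<1$: the norm is attained, and under a positive density no nonconstant function of $z$ equals a function of $x$.

If $a(z)+b(x)\in L^2(p_\theta)$, then $a$ and $b$ are separately square integrable. Indeed, their truncations $a_n,b_n$ at $\pm n$ satisfy $|a_n+b_n|\le|a+b|$ and

$$
\operatorname{Var}(a_n+b_n)\ge(1-\|T_\theta\|)(\operatorname{Var}a_n+\operatorname{Var}b_n).
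$$

Since scores have mean zero, we can now write $\pi_1S_1=a+b=-\pi_0S_0$ with centered $a\in L^2(g)$ and $b\in L^2(f)$. Abbreviate $T_w=T_{\theta_w}$. Conditioning (5) on $x$ and on $z$ gives

$$
-\delta v=\frac{b+T_1a}{\pi_1}=-\frac{b+T_0a}{\pi_0},\qquad
\varphi-\delta u=\frac{a+T_1^*b}{\pi_1},\qquad
\delta u=\frac{a+T_0^*b}{\pi_0}.
$$

Put $\bar T=\pi_0T_1+\pi_1T_0$ and $U=u+\pi_1$. The solution of these equations is

$$
\begin{aligned}
a&=\pi_0\pi_1(I-\bar T^*\bar T)^{-1}\varphi, & b&=-\bar Ta,\\
\delta v&=-(T_1-T_0)a, & \delta U&=(T_1-T_0)^*\bar Ta .
\end{aligned}\tag{6}
$$

### Step 2. An invariant space of functions

Let $\mathfrak g_\theta$ be the linear space of $V\in\mathcal V$ such that $VK_\theta\equiv\kappa\cdot\nabla_\theta K_\theta$ for some $\kappa$. By (5), $(v,u+w)\in\mathfrak g_{\theta_w}$. Taking $\theta_0=\theta_1$ and subtracting shows that $(0,1)\in\mathfrak g_\theta$ for every interior $\theta$. For general $\theta_0,\theta_1$ it follows that

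$$
(v,U)\in\mathfrak g_{\theta_0}\cap\mathfrak g_{\theta_1}.
$$

Fix $\theta_1=\theta$, and let $\theta_0=\varepsilon e$ with $e$ interior and $\varepsilon\downarrow0$. By (6), the field $(v,U)$ converges to a field $V_\theta=(v_\theta,U_\theta)\in\mathfrak g_\theta$ with

$$
\delta v_\theta=-T_\theta a_\theta,\qquad \delta U_\theta=\pi_0T_\theta^*T_\theta a_\theta,\qquad
a_\theta=\pi_0\pi_1(I-\pi_0^2T_\theta^*T_\theta)^{-1}\varphi. \tag{7}
$$

In the same limit, $K_{\varepsilon e}/\varepsilon\to\dot c_e$, and the partial $\theta$-derivatives of $K$ converge to the corresponding $\dot c_1,\dots,\dot c_d$. The convergence is locally uniform, together with derivatives in $(x,z)$. The $\dot c_j$ have zero margins, so they are linearly independent modulo additive functions. Hence the coefficients $\kappa/\varepsilon$ converge as well. Since the interior of $\Theta$ spans $\mathbb R^d$, we conclude:

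$$
(0,1)\text{ and every }V_\theta\text{ map }\mathcal K=\operatorname{span}(\dot c_1,\dots,\dot c_d)\text{ into itself, modulo additive functions.}\tag{8}
$$

Write $\partial_z\dot c_j\equiv\sum_l\Lambda_{jl}\dot c_l$. For any $x,x'$, the vector $y(z)=(\dot c_j(x,z)-\dot c_j(x',z))_j$ satisfies $y''=\Lambda y'$. Let $\mathcal Q$ be the span of the constants and the components of all these vectors.

The space $\mathcal Q$ has finite dimension $N\ge2$, is preserved by $\partial_z$, and consists of exponential polynomials. The exponents occurring in derivatives of its elements are eigenvalues of $\Lambda$. It contains the components of $\nabla_x\dot c_e(x,\cdot)$, which are limits of differences. It also contains the range of $\dot T_e^*$, because this operator integrates $\dot c_e$ against centered functions of $x$.

Let $\mathcal U$ be the space of outcome fields $U$ in $\mathcal V$ such that $Uq'\in\mathcal Q$ for all $q\in\mathcal Q$. Take the difference of (8) between $x$ and $x'$. The terms involving $v_\theta$ belong to $\mathcal Q$, so $U_\theta\in\mathcal U$. Now put $\theta=\varepsilon e$ in (7), divide by $\varepsilon^2$ and let $\varepsilon\downarrow0$. This gives

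$$
\dot T_e^*\dot T_e\varphi\in\delta\,\mathcal U. \tag{9}
$$

The left side is quadratic in $e$, so (9) extends from the interior of $\Theta$ to all $e\in\mathbb R^d$.

### Step 3. The fields in $\mathcal U$

We use a classical Wronskian argument. The space $\mathcal Q$ is the solution space of a differential equation of order $N$ with constant coefficients. The Wronskian $\mathcal W$ of a basis is therefore a nonzero multiple of an exponential. At each point some $q'$ is nonzero, so every $U\in\mathcal U$ is smooth.

Apply $U\partial_z$ to each basis function in turn and add the resulting determinants. By multilinearity, the sum is $\operatorname{tr}(U\partial_z)\,\mathcal W$. It can also be computed row by row, using

$$
(Uq')^{(j)}=Uq^{(j+1)}+jU'q^{(j)}+\text{terms in lower derivatives of }q .
$$

This gives

$$
U\mathcal W'+\tbinom N2U'\mathcal W=\operatorname{tr}(U\partial_z)\,\mathcal W .
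$$

Thus $U'$ is affine in $U$. Hence $U=A+Bz$ or $U=A+Be^{\mu z}$, with real $\mu\ne0$. We also need the following fact.

$$
\begin{gathered}
\text{If }U\in\mathcal U\text{ is nonconstant and the complexification of }\mathcal Q\text{ contains }e^{\gamma z}\text{ with }\gamma\ne0,\\
\text{then }U=A+Be^{\mu z}\text{ and }\gamma=-j\mu\text{ for some integer }j\geq1 .
\end{gathered}\tag{10}
$$

Otherwise, repeated application of $z\partial_z$ or $e^{\mu z}\partial_z$ to $e^{\gamma z}$ would produce infinitely many independent elements of that space.

### Step 4. The matrix $\Lambda$ has a real eigenvalue

Suppose it has none. The complexification of $\mathcal Q$ then contains some $e^{\gamma z}$ with nonreal $\gamma$. By (10), $\mathcal U$ contains only constants.

Choose $e$ with $\dot T_e\varphi\ne0$, as (C2) permits. By (9), $\dot T_e^*\dot T_e\varphi$ is a nonzero multiple of $\delta1=-\varphi$. So $\varphi\in\mathcal Q$. By log-concavity, $\varphi'$ is a nonzero, nonnegative exponential polynomial, and all its exponents are nonreal.

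For an exponent $\lambda+i\nu$, put $\ell=\pi/|\nu|$. The operator $y\mapsto y(\cdot+\ell)+e^{\lambda\ell}y$ annihilates $e^{(\lambda\pm i\nu)z}$, and its powers annihilate polynomial multiples of these functions. A finite product of such operators therefore annihilates $\varphi'$. But each of them maps nonzero nonnegative functions to nonzero nonnegative functions. This is a contradiction.

### Step 5. Proof of part (a)

By Step 4, there are $e\neq0$ and a real $\lambda$ with $\partial_z\dot c_e\equiv\lambda\dot c_e$. Then $\nabla_x\partial_z\dot c_e$ is $e^{\lambda z}$ times a function of $x$. Since the margins of $\dot c_e$ vanish,

$$
\dot c_e=s(x)\,t(z), \tag{11}
$$

where $s$ and $t$ are centered and square integrable, and $t'$ is a positive multiple of $e^{\lambda z}$. Normalize $Et^2=1$. Integration by parts gives $E(t\varphi)=Et'>0$.

So $\dot T_e^*\dot T_e\varphi$ is a nonzero multiple of $t$. By (9), $\mathcal U$ contains the function $\omega$ with $\delta\omega=-t$, namely

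$$
\omega(z)=\frac1{g(z)}\int_z^\infty t\,g>0 .
$$

Suppose $\omega$ is not constant. By Step 3 and positivity, $\omega=A+Be^{\mu z}$ with $B>0$. Since $t\in\mathcal Q$, statement (10) shows that $t$ is affine in $z$ or in $e^{-j\mu z}$. Then $(\log g\omega)'=-t/\omega$ is integrable at the end of the line where $e^{\mu z}\to\infty$. This contradicts $g\omega\to0$.

Hence $\omega$ is constant and $\varphi=t/\omega$. So $g'/g$ is affine in $z$ or in $e^{\lambda z}$. In the first case $G$ is normal, and in the second it is log-gamma. ∎

### Step 6. Proof of part (b)

Suppose the model is also valid under censoring at the latent point $z_0$. Take $\theta_0=\theta_1=\theta$, so that the shared nuisance scores cancel in $S_1-S_0$. Without censoring, (5) and (6) give

$$
-\partial_z\log p_\theta-\kappa\cdot\nabla_\theta K_\theta=\hat a(z)+\hat b(x),\qquad \hat a=(I-T_\theta^*T_\theta)^{-1}\varphi .
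$$

Under censoring, Lemma 1 says that the conditional expectation of the left side given the observed data is additive, with some $\kappa'$ in place of $\kappa$. In particular, $(\kappa-\kappa')\cdot\nabla_\theta K_\theta$ is additive on $\{z<z_0\}$.

The elements of $\mathcal Q$ are analytic, so the $\dot c_j$ remain independent modulo additive functions on this set. By continuity, so do the partial $\theta$-derivatives of $K_\theta$ for small $\theta$. Hence $\kappa'=\kappa$.

The censored score is thus $\hat a(z)+\hat b(x)$ for $z<z_0$ and $E(\hat a\mid x,z>z_0)+\hat b(x)$ otherwise. Additivity forces $E(\hat a\mid x,z>z_0)$ to be constant in $x$. Equivalently,

$$
T_\theta\big[\{\hat a-E(\hat a\mid z>z_0)\}1_{z>z_0}\big]=0 .
$$

Put $\theta=\varepsilon e$, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. The same equation then holds with $\dot T_e$ and $\varphi$ in place of $T_\theta$ and $\hat a$. By linearity it holds for all $e$. For the direction in (11), it says that $\operatorname{Cov}(t,\varphi\mid z>z_0)=0$. This is impossible, because $\varphi=t/\omega$ is strictly increasing. ∎

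### Step 7. Proof of part (c)

Now all fields in $\mathcal V$ are constant, and $\mathcal K$ is spanned by $st$. Normalize $Es^2=1$.

By (7), $T_\theta a_\theta$ is a multiple of $f'/f$, and $T_\theta^*T_\theta a_\theta$ is a multiple of $\varphi$. Since $a_\theta=\pi_0\pi_1\varphi+\pi_0^2T_\theta^*T_\theta a_\theta$, the function $a_\theta$ is a nonzero multiple of $t$. Letting $\theta\to0$ shows that $s$ is a multiple of $f'/f$. Thus

$$
T_\theta t=r(\theta)\,s,
$$

with $r(\theta)\ne0$ for small $\theta\ne0$. Wherever $r\ne0$, we also have $T_\theta^*s=rt$ and $v_\theta\ne0$. So both $(1,0)$ and $(0,1)$ belong to $\mathfrak g_\theta$. By (8), $s'$ is affine in $s$, and therefore $f$ is also normal or log-gamma.

Let $A$ and $B$ be the constant multiples of $\partial_x$ and $\partial_z$ with $\delta A=-s$ and $\delta B=-t$. Integration by parts gives $E(As)=E(Bt)=1$, so

$$
As=1+\beta_ss,\qquad Bt=1+\beta_tt
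$$

for constants $\beta_s,\beta_t$. If $\beta_s=0$, then $s$ is standard normal. Otherwise $(1+\beta_ss)/\beta_s^2$ is gamma with shape $\beta_s^{-2}$. The same holds for $t$.

Since $B\in\mathfrak g_\theta$, minus its score becomes additive after subtraction of a multiple of the $\theta$-score. The result has conditional mean $t$ given $z$ and conditional mean zero given $x$. As $\|T_\theta\|<1$, it must equal $(t-rs)/(1-r^2)$. For $A$ we obtain $(s-rt)/(1-r^2)$ in the same way.

Multiply these two identities by a polynomial $\eta(s,t)$ and integrate. Adding $r$ times one to the other gives

$$
E(\eta t)=E(B\eta+rA\eta)-\kappa_1\frac{d}{d\theta}E\eta,\qquad
E(\eta s)=E(A\eta+rB\eta)-\kappa_2\frac{d}{d\theta}E\eta, \tag{12}
$$

where $\kappa_1,\kappa_2$ depend on $\theta$ but not on $\eta$.

We have $E(st)=r$. Taking $\eta=s^2$ in the first equation and $\eta=t^2$ in the second gives $E(s^2t)=2\beta_sr$ and $E(st^2)=2\beta_tr$. Taking $\eta=st$ in the first equation then gives

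$$
\kappa_1\,\frac{dr}{d\theta}=\beta_sr^2-\beta_tr. \tag{13}
$$

Finally, taking $\eta=s^2t$ in the first equation gives

$$
E(s^2t^2)=1+4\beta_s\beta_tr+2r^2+2\beta_s^2r^2 .
$$

By symmetry, the same formula holds with $\beta_t^2$ in the last term. Hence $\beta_s^2=\beta_t^2$. Choose the sign of $s$ so that $\beta_s=\beta_t=\beta$.

If $\beta\ne0$, then $r>0$. Indeed, $0<E(1+\beta t\mid x)=1+r\beta s$, and $\beta s$ is unbounded above.

The operators $A$ and $B$ do not raise the degree of a polynomial in $(s,t)$. By induction on the degree, (12) and (13) therefore determine every moment $E(s^it^j)$ as a polynomial in $r$ whose coefficients depend only on $\beta$.

The Gaussian model satisfies the same equations with $\beta=0$. By (4), the Kibble model satisfies them with $\alpha=\beta^{-2}$. The margins have exponential moments, so the moments determine the joint law. Thus $p_\theta$ is the Gaussian or Kibble density with correlation $r(\theta)$ wherever $r\neq0$.

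If $r$ returned to zero at some $\theta\ne0$, continuity would give $c_\theta=c_0$, contrary to (C2). Endpoints of $\Theta$ are covered by continuity. ∎

### Derivation of formula (2)

In the two valid models, $\bar T^*\bar T\varphi=(\pi_0\rho_1+\pi_1\rho_0)^2\varphi$. The function $S_w$ is orthogonal to the $\theta$-scores because it is additive. It is orthogonal to the shared nuisance scores because the contributions of the two arms cancel. It is therefore the efficient score for $\tau$. Its inner product with the $\tau$-score is $E(a\varphi)$, which by (6) equals

$$
\frac{\pi_0\pi_1E\varphi^2}{1-(\pi_0\rho_1+\pi_1\rho_0)^2}.
$$

Inverting and dividing by $n$ gives (2). ∎

## Appendix D. Proof of Theorem 4 and its corollary

Constants $C$ depend only on $\pi_0,\pi_1$ and a bound for $|\psi_0|$ and $|\psi_1|$. Definition (3) gives $(Q^\xi)^{\xi'}=Q^{\xi+\xi'}$.

**(ii) implies (i).** The arms of $P$ share their covariate distribution, so the terms in $\log M_w$ cancel and

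$$
D(P\|Q^\xi)=D(P\|Q)-\xi\Psi(P)+\log Z(\xi).
$$

Apply Hoeffding's lemma first conditionally on $X$ and then over $X$. This gives $\log Z(\xi)\le\xi\Psi(Q)+C\xi^2$. Since $Q^\xi\in\mathcal M$, optimizing over $\xi$ yields

$$
\{\Psi(P)-\Psi(Q)\}^2\le4C\{D(P\|Q)-D(P\|\mathcal M)\}.
$$

This proves (i).

**(i) implies (ii).** Let $P$ be any trial with $D(P\|\mathcal M)<\infty$, and put $m_w(x)=E_w\{\psi_w(Y)\mid X=x\}$. For $|\varepsilon|\le1$, the ratio $R_w=dP_w^\varepsilon/dP_w$ satisfies

$$
|R_w-1-\varepsilon H_w|\le C\varepsilon^2,\qquad
H_w=\frac{\psi_w(y)-m_w(x)}{\pi_w}+m_0(x)+m_1(x)-\Psi(P).
$$

With fixed versions of the conditional laws, this holds everywhere. Every trial $Q$ satisfies $\sum_w\pi_wE_{Q_w}H_w=\Psi(Q)-\Psi(P)$.

Let $p_w,q_w$ be densities of $P_w,Q_w$ with respect to a common measure. Then

$$
\mathrm{KL}(P_w^\varepsilon\|Q_w)=\mathrm{KL}(P_w^\varepsilon\|P_w)+\int R_w\Big(p_w\log\frac{p_w}{q_w}-p_w+q_w\Big)+\int R_w(p_w-q_w).
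$$

The first term is at most $C\varepsilon^2$. The bracket in the second term is nonnegative and integrates to $\mathrm{KL}(P_w\|Q_w)$. Summing over the arms gives

$$
D(P^\varepsilon\|Q)\le(1+C|\varepsilon|)\,D(P\|Q)+|\varepsilon|\,|\Psi(Q)-\Psi(P)|+C\varepsilon^2 .
$$

Let $Q$ run through a minimizing sequence. By (i),

$$
D(P^\varepsilon\|\mathcal M)\le(1+C|\varepsilon|)\,D(P\|\mathcal M)+C\varepsilon^2 .
$$

Start from $P\in\mathcal M$ and iterate this inequality $n$ times with $\varepsilon=\xi/n$. We obtain $D(P^\xi\|\mathcal M)\le Ce^{C|\xi|}\xi^2/n$. Letting $n\to\infty$ and using closedness gives $P^\xi\in\mathcal M$. ∎

**Proof of the corollary.** Suppose $D(P\|Q_n)\to0$ with $Q_n\in\mathcal M$. Then each arm converges in total variation. The limiting outcome margins are continuous, and the laws of $(X,F_w(Y))$ converge weakly. So $P$ has equal copulas, and $\mathcal M$ is closed.

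Take two identical arms in which $Y$ is standard normal, and $P(X=1\mid Y)$ equals $2/3$ for $Y>0$ and $1/3$ otherwise. Tilt with $\psi_1=-\psi_0=1_{y>0}$ and $\xi>0$.

The tilt preserves the odds ratio between $X$ and $1_{Y>0}$. In each arm, the function $u\mapsto P(X=1\mid F_w(Y)=u)$ therefore still has exactly one jump, located at $F_w(0)$. The tilt raises $P(Y>0\mid X)$ in the treated arm and lowers it in the control arm, so $F_1(0)<F_0(0)$. The two copulas differ, condition (ii) fails, and hence so does (i). ∎
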